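\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\begin{document}

\title{Derivation of the percolation threshold for Barab\'asi--Albert networks with correlated attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Preferential attachment consists of two decisions: a degree is drawn, and a node of that degree is selected. The Barab\'asi--Albert model (BA-model) selects uniformly, and the existing proofs of its robustness rely on this. We prove that the percolation threshold is the same for every selection rule that ignores what happens at degrees above the one drawn. With $m\ge2$ links per node, and nodes or links retained with any probability $q>0$, the largest cluster contains at least a fraction $\exp(-C/q^2)$ of the network, where $C$ depends only on $m$. Two constructions show the limits of this result. First, the power $q^{-2}$ is optimal, although the BA-model itself has $q^{-1}$. Second, a rule that may inspect all the degrees drawn by the new node can make the network as fragile as a tree, with exactly the degree counts of the BA-model at all times. Finally, we settle the case left open by Pietsch: his maximally clustered BA-model has a non-vanishing clustering coefficient and is nevertheless robust.
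\end{abstract}

\maketitle

\section{Introduction}

Networks with power-law degree distributions often survive the random removal of almost all their nodes or links. How much of this robustness is due to the degrees, and how much to the way they are wired together, is less well understood.

In the BA-model \cite{BA} each new node attaches $m$ links to older nodes, chosen with probability proportional to their degree. The degree distribution converges to \cite{BRST}
\begin{equation}
P(k)=\frac{2m(m+1)}{k(k+1)(k+2)},\qquad k\ge m. \label{Pk}
\end{equation}
Let nodes or links be removed independently with probability $p=1-q$. For $m=1$ the network is a tree and the percolation threshold is $p_c=0$. For $m\ge2$ it is $p_c=1$. This was proved by Bollob\'as and Riordan \cite{BR} and derived in another way by Pietsch \cite{Pietsch}. Riordan \cite{Riordan} showed that the giant cluster has relative size $\exp[-\Theta(1/q)]$. More recently, thresholds for several versions of the model have been obtained from its tree-like local limit \cite{ABS,HHR}. In all these results, nodes of equal degree are equally likely to receive a link.

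A second model, proposed in \cite{Pietsch}, gives up this symmetry in order to produce clustering. A link draws a degree preferentially and goes to the \emph{nearest} node of that degree. Pietsch observed that his argument for $p_c=1$ breaks down when both links of a node use the same notion of distance. Comparison with other models does not decide this case. Some clustered scale-free networks are robust \cite{SKB,JM}, but geography can also destroy robustness \cite{WSS}, and networks with the same degree sequence can have different thresholds \cite{Zhang}. The spatial preferential attachment model of Jacob and M\"orters \cite{JM} is not robust at the degree exponent $3$ of Eq.~(\ref{Pk}), as Gracar and M\"onch recently proved \cite{GM}.

We give a condition on the choice among nodes of equal degree that guarantees $p_c=1$. It requires no independence between the choices, no particular geometry and no local limit.

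\section{Percolation condition}

\subsection{Theory}

Fix $m\ge2$. We start from nodes $1$ and $2$, joined by $m$ links. Node $t=3,\dots,N$ is the \emph{source} of $m$ links, which it attaches one after another to \emph{targets} in the pool of older nodes. Degrees are updated after every link. Afterwards $t$ enters the pool with degree $m$.

Let $Z$ be the total degree of the pool, and $H_k$ the fraction of $Z$ carried by nodes of degree at least $k$. Each new link $e$ has an independent \emph{mark} $U_e$, uniform on $[0,1]$, and is placed in two steps:
\begin{enumerate}
\item It receives the \emph{level} $K_e=\max\{k:U_e\le H_k\}$, with $H_k$ evaluated just before $e$ is placed.
\item A \emph{rule} selects its target among the pool nodes of degree $K_e$.
\end{enumerate}
The first step is linear preferential attachment for degree classes. The levels, and the number of nodes of each degree at each time, do not depend on the rule. Uniform selection gives the BA-model. A rule may use arbitrary auxiliary data $\xi$, such as coordinates or coin tosses, that are independent of the marks. Percolation is independent of $\xi$ and the marks, and retained nodes or links are called \emph{open}.

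We call a rule \emph{blind} if the target of a link of level $k$ is a function of $\xi$ and of the truncated levels
\begin{equation}
\min(K_f,k+1), \label{blind}
\end{equation}
where $f$ runs over the links of all nodes up to and including the source. A blind rule may thus use the entire network built so far from links of level at most $k$. Of the other links it knows only that their levels are higher.

Our results hold for both site and bond percolation. We write ``whp'' for ``with probability tending to one as $N\to\infty$'', with $m$ and $q$ fixed.

\stmt{Theorem 1}{There is a constant $C=C(m)$ such that, for every blind rule and every $0<q\le1$, the largest open cluster has whp at least $e^{-C/q^2}N$ nodes. In particular $p_c=1$.}

\stmt{Theorem 2}{There is a blind rule for which, for every $q\le1/(4m)$, the largest open cluster has whp at most $5(m+1)e^{-1/(48m^2q^2)}N$ nodes.}

\stmt{Theorem 3}{There is a rule, using the levels of all $m$ links of the new node, for which the largest open cluster has whp $o(N)$ nodes for every $q<1$. In particular $p_c=0$.}

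It suffices to prove Theorem~1 for site percolation and the other two for bond percolation, by a classical comparison \cite{Hammersley}. Explore the site clusters one at a time. Whenever a node is first examined from an open neighbor, give it the state of the link used. Every site cluster then lies in a bond cluster.

\subsection{Application to preference lists}
\label{sec:lists}

Suppose that every link comes with a ranking of the older nodes and goes to the first node of degree $K_e$ in this ranking. The rankings are part of $\xi$, and may be deterministic or correlated in any way. Such a rule is blind, by induction over the links: the set of nodes of degree $k$ is determined by the earlier links of levels $k-1$ and $k$ and their targets. The rule remains blind if it avoids double bonds whenever possible.

Independent uniform rankings give the BA-model. Ranking by distance gives the model of \cite{Pietsch}, in any metric space and for any distribution of the coordinates. Rankings by age, fitness or community are covered as well.

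\subsection{Degree counts and hubs}

We need two facts that do not depend on the rule. They are proved by standard martingale methods \cite{BRST,Mori,Galashin}. Let $A_k$ be the number of pool nodes of degree at least $k$, and put
\[
a_k=\sum_{j\ge k}P(j)=\frac{m(m+1)}{k(k+1)},\qquad h_k=\frac{m+1}{k+1},\qquad \eta=N^{-1/13}.
\]
For fixed $\eps>0$, the nodes $t>\eps N$ and the links they bring are called \emph{late}.

\stmt{Lemma 1}{(a) Whp the following event $\Omega$ occurs. From the arrival of the first late node on, with $t$ the size of the pool,
\[
|A_k-a_kt|\le\eta a_kt,\qquad |H_k-h_k|\le\eta h_k\qquad\text{for all }m\le k\le N^{1/3}.
\]
(b) Almost surely, for every $r$, the $r$th largest degree divided by $\sqrt t$ converges as $t\to\infty$ to a limit $\zeta_r$, and $\zeta_1>\zeta_2>\dots>0$.}

For the proof we may use the uniform rule. When $n$ links are present, $Z=2n+O(1)$ is deterministic. Put $\delta_k=\E A_k-a_kn/m$. A new link raises $A_{k+1}$ with probability $k(A_k-A_{k+1})/Z$, and $k(a_k-a_{k+1})=2a_{k+1}$. For $m\le k\le Z$ it therefore changes $\delta_{k+1}$ into
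\[
(1-k/Z)\,\delta_{k+1}+(k/Z)\,\delta_k+O(1/n).
\]
Also $\delta_m=O(1)$, and $\delta_{k+1}=O(1)$ for $k>Z$. Hence $\sup_k|\delta_k|=O(\ln N)$. With $d_v$ the degree of $v$, the quantity
\[
Q_k=\sum_v(d_v-k)_+=Z-mt-\sum_{m<j\le k}A_j
\]
thus has mean $mh_kt+O(k\ln N)$.

Each $d_v$ is a monotone Markov chain whose mean is multiplied by $1+1/Z$ at every link. Changing the target of the $n$th link therefore changes the conditional mean of a later $Q_k$ by $O(\sqrt{N/n})$. By Azuma's inequality and a union bound, whp $Q_k=mh_kt+O(\sqrt N\ln^2N)$ at all times and for all $m\le k\le\sqrt N$. For $k>m$ we now use
\[
\frac{Q_{k-1}-Q_{k-1+w}}{w}\le A_k\le\frac{Q_{k-w}-Q_k}{w},\qquad w=\lceil kN^{-1/12}\rceil .
\]
For $k\le N^{1/3}$ this gives $A_k$ with relative error $O(N^{-1/12}\ln^2N)$. Since $ZH_k=Q_k+kA_k$, part (a) follows.

For (b), the three processes
\[
\frac{d_v}{\prod(1+1/Z)},\qquad \frac{(d_v-1)^{-1}}{\prod(1-1/Z)},\qquad \frac{d_v(d_v+1)(d_v+2)}{\prod(1+3/Z)}
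\]
are positive martingales, where the products run over the links placed since $v$ entered the pool. The first two show that $d_v/\sqrt t$ has a finite positive limit. The third shows that $\sup_td_v/\sqrt t>\delta$ with probability $O(\delta^{-3}v^{-3/2})$, so this happens for only finitely many $v$. The degrees of two nodes, observed whenever one of them grows, form a P\'olya urn. Their limiting ratio has no atoms, so the limits are distinct. q.e.d.

\section{The role of the degree hierarchy}

In this section we prove Theorem~1, with $\eps=1/[8(m+1)]$. We expose the links in order of increasing level. At level $k$, of order $N/k^2$ nodes can still receive a link, and of order $N/k^2$ nodes have two links still to be exposed. Because the two orders agree, every scale of $k$ contributes equally to the formation of clusters. Once enough scales have contributed, the shortage of targets forces the clusters to merge under any blind rule. Nodes that connect two hubs are a familiar tool, see for example \cite{JM}. Here we have no control over where their links go, and we replace estimates of connection probabilities by counting.

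\subsection{Exposing the network level by level}

A late link is \emph{$u$-pending} if $U_e\le u$. Let $\cF_u$ be generated by $\xi$, the marks of the links that are not late, and $\max(U_e,u)$ for the late links. Given $\cF_u$, the marks of the $u$-pending links are independent and uniform on $[0,u]$. An object is \emph{known at $u$} if it coincides on $\Omega$ with an $\cF_u$-measurable object.

\stmt{Lemma 2}{Let $N$ be large and $N^{-0.31}\le u\le1$. On $\Omega$ the following hold.\\
(i) If $u\le(1-\eta)h_k$, the links of level below $k$, with their levels and targets, are known at $u$.\\
(ii) Late links with mark above $u/2$ have level at most $4(m+1)/u$, and their targets are known at $u/4$.\\
(iii) The $u$-pending links have at most $18Nu^2$ different targets.\\
(iv) If a late link $e$ is placed before $f$, and $U_f\ge\max\{u,(1+3\eta)U_e\}$, then $e$ and $f$ have different targets.}

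We prove (i) for any $k\le N^{1/3}$ and any $u\le(1-\eta)h_k$. Build a second network with the marks of the late links replaced by $\max(U_e,u)$. It is $\cF_u$-measurable. The numbers $H_j$, $j\le k$, are determined by the earlier values of $\min(K_f,k)$, and on $\Omega$ they are at least $u$. By induction over the links, $\min(K_f,k)$ is the same in both networks. By blindness, so are the targets at levels below $k$.

Next, note that $h_m=1$ and $h_k/h_{k+1}\le4/3$. For (ii), choose $k$ with $0.3u\le h_k\le0.45u$. A mark above $u/2$ gives a level below $k$, and (i) applies at $u/4$. Part (iii) is trivial for $u\ge1/4$. Otherwise choose $k$ with $2u\le h_k\le3u$. All targets in question have final degree above $k$, so there are at most $2a_{k+1}N\le2h_k^2N$ of them. In (iv), let $k=K_f$. Then $U_f\le(1+\eta)h_k$, hence $U_e\le(1-\eta)h_k$ and $K_e\ge K_f$. But the links received by one node have strictly increasing levels. q.e.d.

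We never condition on $\Omega$. The constructions below are carried out with the measurable versions of the known objects, and all arbitrary choices are made by a fixed convention. They are stopped if these versions violate Lemma~2, which does not happen on $\Omega$.

\subsection{Pairs of pending links}

A \emph{$(u,\ell,z)$-pairing} is a family of disjoint pairs of $u$-pending links, together with a path of at most $\ell$ nodes between the two sources of each pair. We require that it be known at $u$ and contain whp at least $zNu^2$ pairs. The parameters $u,\ell,z$, and a bound on the levels used in the paths, must be independent of $N$.

\stmt{Lemma 3}{For every integer $W\ge1$ there is a $(u,3,4\eps W)$-pairing with $\ln(1/u)=O(W)$.}

Call the first two links of a late node \emph{twins}. Let $k_i=\eps^{-i-2}-1$ and $u=h_{k_W+1}/2$. Consider one of the $W$ blocks of levels $[k,k')=[k_i,k_{i+1})$, $0\le i<W$. It satisfies $h_{k'}=\eps h_k$ and $k\ge2/\eps$.

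For a node $v$ of final degree $D_v>k$ put $j_v=\min(D_v,k')$ and $b_v=h_{j_v+1}$. Let $S_v$ be the set of $(1-\eta)b_v$-pending links whose twin has target $v$ and level in $[k,k')$. Whether $j_v=j$ is decided by the links of level at most $j$. So the nodes with $j_v=j$ and their sets $S_v$ are known at $(1-\eta)h_{j+1}$.

We count in two ways the $u$-pending links whose twin has level in $[k,k')$. By Lemma~1(a) and the independence of the marks, their number is whp $2(1-\eps)Nu(h_k-h_{k'})+o(N)$. They are also exactly the $u$-pending members of the disjoint sets $S_v$. The law of large numbers, applied conditionally for each of the finitely many values of $j_v$, gives $\sum_v|S_v|u/b_v+o(N)$ for the same number. Hence
\[
\sum_v\frac{|S_v|}{b_v}=2(1-\eps)^2Nh_k+o(N).
\]
On the other hand $1/b_v\le(1+\eps)D_v/(m+1)$, and the nodes with $D_v>k$ have total degree at most $2mNh_k+o(N)$. Since $m/(m+1)=1-8\eps$, we obtain
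\begin{equation}
\sum_v\frac{|S_v|-1}{b_v}\ge2Nh_k\left[(1-\eps)^2-(1+\eps)(1-8\eps)\right]-o(N)\ge10\eps Nh_k. \label{excess}
\end{equation}

Split each $S_v$ into $\lfloor|S_v|/2\rfloor\ge(|S_v|-1)/2$ pairs, and keep the pairs in which both links are $u$-pending. By Eq.~(\ref{excess}) and $b_v\le h_k$, their number is whp
\[
\sum_v\Big\lfloor\frac{|S_v|}2\Big\rfloor\frac{u^2}{b_v^2}+o(N)\ge4\eps Nu^2 .
\]
The two sources of a pair are both adjacent to $v$. Different blocks use different pending links, because the level of the twin determines the block. q.e.d.

\subsection{Multiplying the pairs}
\label{sec:mult}

We use the following operation, which we call \emph{gathering}. Let at least $zNu^2$ disjoint ordered pairs of $u$-pending links be known at $u$. Keep those whose first mark exceeds $u/2$ and whose second mark is at most $u/4$. Each pair is kept with probability $1/8$. Sort the second links by the target of the first link, and cut each class into \emph{bundles} of exactly $s$ links, discarding the remainder. By Lemma~2(ii) and (iii), this gives whp at least
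\begin{equation}
\Big(\frac z{9s}-18\Big)Nu^2 \label{gather}
\end{equation}
disjoint bundles of $u/4$-pending links, known at $u/4$.

\stmt{Lemma 4}{Given a $(u,\ell,z)$-pairing with $z\ge800$ and an integer $W\ge1$, there is a $(u',2\ell+1,10^{-6}Wz^2)$-pairing with $u'=2^{-W}u/z$.}

Let $s=\lfloor z/400\rfloor\ge\max(2,z/1000)$, and let $w=2^{-j}u$ with $0\le j<W$. Whp at least $zNw^2/2$ of the given pairs have both links $w$-pending. By Eq.~(\ref{gather}), gathering them yields at least $Nw^2$ bundles. Each link of a bundle is independently $u'$-pending with probability $\theta=4u'/w\le1/s$. A bundle therefore contains two such links with probability at least
\[
\binom s2\theta^2(1-\theta)^{s-2}\ge\frac{s^2\theta^2}{4e}=\frac4e\,\frac{s^2u'^2}{w^2}.
\]
We take one pair from each such bundle and obtain whp at least $s^2Nu'^2$ new pairs. The sources of a new pair are joined by two old paths and the common target. An old pair is used for at most one $j$, determined by its first mark. So the $W$ families are disjoint. q.e.d.

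We now iterate. Let $L=\lceil C_1/q^2\rceil$, with $C_1=C_1(m)$ large. Lemma~3 gives a pairing with $z_1=4\eps L$. Lemma~4 with $W=\lceil2^{-i}L\rceil$ turns the $i$th pairing into one with
\[
z_{i+1}=10^{-6}\,2^{-i}Lz_i^2 .
\]
The paths of the $i$th pairing have fewer than $2^{i+1}$ nodes. The numbers $y_i=10^{-6}2^{-i-1}Lz_i$ satisfy $y_{i+1}=y_i^2$ and $y_1=10^{-6}\eps L^2$. For large $C_1$ we have $y_1(q/2)^4\ge2$ and $z_i\ge800$ for all $i$. Therefore
\begin{equation}
z_i\,(q/2)^{2^{i+1}}\ge2^{2^{i-1}}/L. \label{gain}
\end{equation}
We stop at the first $i$ for which the right-hand side is at least $L^3$. Then $2^i=O(\ln L)$, and the final value of $u$ satisfies
\begin{equation}
\ln(1/u)=O(L)+\sum_{j<i}\left(\lceil2^{-j}L\rceil\ln2+\ln z_j\right)=O(L). \label{cost}
\end{equation}

Percolation enters only now. We use sprinkling \cite{AKS}. Every node belongs independently to a base layer with probability $q/2$, to a hub layer with probability $q/4$, and to layer $i=0,1,\dots$ with probability $q_i=q/[8(i+1)^2]$. These probabilities sum to less than $q$, so we may assume that all nodes in any layer are open. Layers that have been used are added to $\cF_u$.

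Keep the pairs of the final pairing whose paths lie in the base layer. The links of bounded level form a graph of bounded degree, so each path meets a bounded number of others. By Eq.~(\ref{gain}) and Chebyshev's inequality, whp at least $L^3Nu^2/2$ pairs are kept. We gather them with $s_0=\lceil C_0/q^3\rceil$, where $C_0$ is an absolute constant fixed below, and put $u_0=u/4$. If $C_1$ is large compared with $C_0$, we obtain whp
\[
M_0=\lceil10^5Nu_0^2\rceil
\]
disjoint bundles of $s_0$ links. These links are $u_0$-pending, and the sources of each bundle lie in one open cluster.

\subsection{Merging the bundles}

Put $u_i=4^{-i}u_0$ and $s_i=3^is_0$. At stage $i$ we have disjoint bundles of $s_i$ links that are $u_i$-pending, and these bundles are known at $u_i$. Each descends from its own set of $15^i$ initial bundles, all of whose sources lie in one open cluster. We continue as long as $u_i>N^{-0.3}$, which takes $O(\ln N)$ stages.

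Let $B_i=\lceil40(i+1)^3/q\rceil$. Divide $(u_i/2,u_i]$ into $2B_i$ equal intervals, numbered upwards. Divide each bundle, in order of placement, into $B_i$ groups of at least $\lfloor s_i/B_i\rfloor$ links. A bundle \emph{succeeds} if three conditions hold:
\begin{enumerate}
\item At least $s_i/5$ of its links are $u_{i+1}$-pending.
\item For every $j\le B_i$, its $j$th group contains a link with mark in the $2j$th interval. We select one such link for each $j$.
\item The target of one of the selected links belongs to layer $i$.
\end{enumerate}
The marks of consecutive selected links have ratio at least $1+1/(4B_i)\ge1+3\eta$. By Lemma~2(iv), the $B_i$ targets are distinct. A bundle therefore fails with conditional probability at most
\[
\phi_i=e^{-s_i/200}+B_i\exp\Big(-\frac{\lfloor s_i/B_i\rfloor}{4B_i}\Big)+e^{-5(i+1)} .
\]
We fix $C_0$ so large that $\sum_i\phi_i\le0.02$ for all $0<q\le1$.

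Assign each successful bundle to one target as in condition 3. The bundles assigned to the same target lie in one open cluster. We unite them fifteen at a time and discard the remainder. Each union contains at least $3s_i=s_{i+1}$ links that are $u_{i+1}$-pending, and $s_{i+1}$ of these form a bundle of the next stage. The new bundles are known at $u_{i+1}$ by Lemma~2(ii).

We measure the losses in initial bundles. By Lemma~2(iii), the remainders cost at most
\[
\sum_{i\ge0}15^i\cdot14\cdot18Nu_i^2=4032\,Nu_0^2<0.05M_0 .
\]
Conditions 1 and 2 are independent for different bundles, given $\cF_{u_i}$. Given the targets, condition 3 for one bundle shares a node with that for at most $4(m+1)B_i/u_i$ others, by Lemma~2(ii). Each of these two kinds of loss at stage $i$ thus has conditional variance
\[
O(15^iM_0B_i/u_i)=O(NB_iu_i^{-3})=O(N^{1.91}).
\]
By Chebyshev's inequality and a union bound over the stages, the failures cost whp at most $0.02M_0+o(N)$. So the final bundles descend from at least $M_0/2$ initial ones.

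It remains to join the final bundles. At the last stage $I$ we have $u_I\le N^{-0.3}$ and $s_I\ge(u_0/u_I)^{\log_43}\ge N^{0.23}$. Fix $R$. By Lemma~1(b), whp the $R$ largest degrees are free of ties at all late times. As degrees change in unit steps, they then belong to the same $R$ nodes throughout, whatever the rule. A link $e$ of node $t$ goes to the $r$th of these hubs exactly when $\sqrt t\,U_e$ lies in a certain interval. The endpoints of this interval converge as $t\to\infty$, and its length tends to $\zeta_r/(2m)>0$.

Let $J_r$ be the middle third of this interval at the arrival of the first late node. It is $\cF_{u_I}$-measurable. Whp $J_r\subset[0,N^{0.01}]$, its length is at least $N^{-0.01}$, and every late link with $\sqrt t\,U_e\in J_r$ goes to hub $r$. Given $\cF_{u_I}$ and such a $J_r$, the $u_I$-pending links satisfy $\sqrt t\,U_e\in J_r$ independently, each with probability at least $N^{-0.21}$. A final bundle has no such link with probability at most $\exp(-N^{0.02})$. Hence whp every final bundle has a link to each of the $R$ hubs.

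One of these hubs is in the hub layer with probability $1-(1-q/4)^R$, and $R$ is arbitrary. So whp one open cluster contains the sources of at least $M_0/2$ links, and hence at least $M_0/(2m)$ nodes. By Eq.~(\ref{cost}) this is at least $e^{-C/q^2}N$. Theorem~1 is proved.

\section{A note on the limits of robustness}

We now prove Theorems~2 and~3. In both constructions a link of level $k$ draws an independent \emph{label} $d>k$ with probability $P(d)/a_{k+1}$. Since $h_k-h_{k+1}=a_{k+1}/m$, level $k$ and label $d$ occur together with limiting probability $P(d)/m$ for $m\le k<d$. The limiting law of the label is
\[
\rho(d)=(d-m)P(d)/m .
\]
On $\Omega$, the mark alone decides whether a late link has a given level $k$, unless it lies within $\eta$ of $h_k$ or $h_{k+1}$. Counts of nodes or links with prescribed levels and labels therefore lie between sums of independent bounded variables, whose means have the limiting values up to $o(1)$.

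Each rule specifies a set of eligible targets. A link that finds one is \emph{regular}. Otherwise it is a \emph{default} link and goes to the oldest node of degree $K_e$. For fixed $d$, on $\Omega$ there are of order $N$ nodes of each degree $m,\dots,d$ at all late times. So we have:
\begin{quote}
$(*)$ No late default link hits a node of degree at most $d$ that is among the last $N^{2/3}$ nodes.
\end{quote}
In this section $\eps$ is arbitrarily small, so the first $3\eps N$ nodes can be neglected.

\subsection{A blind rule with a smaller giant cluster}

Give each node an independent \emph{quota} with law $P$. Epoch $i$ consists of the nodes $t$ with $i^2\le t<(i+1)^2$, and cohort $(i,d)$ of those among them with quota $d$. A link of epoch $i$, level $k$ and label $d$ goes to a uniformly chosen node of degree $k$ in cohort $(i-k+m-1,d)$, if there is one. This rule is blind by the argument of Sec.~\ref{sec:lists}.

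Fix $d$. Whp every late cohort $(i,d)$ has $[P(d)+o(1)]\,2i$ members. Apart from the last $d$ epochs, the same asymptotic number of links is addressed to it at each level $m,\dots,d-1$. These links arrive level by level in successive epochs, and by $(*)$ no default link interferes. Hence all but $o(i)$ members reach their quota, and all but $o(i)$ of the links are regular. As $d$ is arbitrary, there are $o(N)$ default links in total.

Given all levels, labels and quotas, the regular links of each level form a uniform random injection into the members that have reached this level. Explore the neighborhood of a random node. As long as boundedly many nodes with bounded quotas have been seen, each step draws an asymptotically uniform member of a cohort, or an asymptotically uniform link addressed to it. Meeting a default link, or a node seen before, has probability $o(1)$. The neighborhood therefore converges to the following branching process.
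\begin{enumerate}
\item A node entered as a target has a quota $d$ with law $\rho$. Its children are $m$ targets and $d-m-1$ sources.
\item A node entered as a source has a quota $d$ with law $P$. Its children are $m-1$ targets and $d-m$ sources. The root is of this kind, but has $m$ targets.
\end{enumerate}
For the same reason two such explorations are asymptotically independent. So the relative size of the largest open cluster is whp at most the survival probability of the percolated process, plus $o(1)$.

Put $g=1/(4mq)\ge1$ and $D=e^{g^2/3}$, and stop the process at nodes of quota above $D$. A source has on average at most $m$ sources as children. A target has on average at most $\sum_{d\le D}d\rho(d)\le3m\ln D=mg^2$. Give targets the weight $g$ and sources the weight $1$. In each open generation, the expected total weight is multiplied by at most $qm(1+g)\le1/2$. The stopped process thus dies out, and it visits on average at most two nodes. Each of them has a quota above $D$ with probability at most $2(m+1)/D$. The survival probability is therefore at most $4(m+1)/D$, which proves Theorem~2.

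\subsection{A fragile network with the degrees of the BA-model}

Define the \emph{color} of a node as the maximum of a large constant $\kappa_0$ and the labels of its $m$ links. Links have the color of their source. A link of node $t$ goes to the youngest node of its color with degree $K_e$ among the last $\sqrt t$ nodes, if there is one. The color carries information about the other links of $t$, including those of higher level. We show that every color class is essentially one-dimensional.

Fix a color $\kappa$. Let $\alpha_{m-1}$ be the limiting frequency of nodes of this color. For $m\le k<\kappa$, let $\alpha_k$ be the limiting number of its links of level $k$ per time step. If $\kappa_0$ is large, then
\begin{equation}
\alpha_{m-1}>\alpha_m>\dots>\alpha_{\kappa-1}. \label{flow}
\end{equation}
To see this, put $\Phi_\kappa=\sum_{d\le\kappa}\rho(d)$. For $\kappa=\kappa_0$ we have $\alpha_{m-1}=\Phi_\kappa^m$ and $\alpha_k=\Phi_\kappa^{m-1}(a_{k+1}-a_{\kappa+1})$. For $\kappa>\kappa_0$, taking differences gives $\alpha_{m-1}=\Phi_\kappa^m-\Phi_{\kappa-1}^m$ and
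\[
\alpha_k=\left(\Phi_\kappa^{m-1}-\Phi_{\kappa-1}^{m-1}\right)(a_{k+1}-a_\kappa)+\Phi_\kappa^{m-1}P(\kappa).
\]
In both cases $\alpha_k$ strictly decreases for $k\ge m$. As $\kappa\to\infty$, the ratio $\alpha_m/\alpha_{m-1}$ tends to $m/(m+2)$ in the first case and to $(m-1)/(m+2)$ in the second. This proves Eq.~(\ref{flow}).

The \emph{length} of a link is the difference of the arrival times of its ends. We claim that, for a link $e$ of node $t>2\eps N$ and $\ell\le\sqrt t$,
\begin{equation}
\mathbb P\left(\Omega;\ e\text{ has color }\kappa\text{ and is default or longer than }\ell\right)\le C_\kappa e^{-c_\kappa\ell}, \label{length}
\end{equation}
with constants $C_\kappa,c_\kappa>0$.

Call the nodes of color $\kappa$ that arrive from time $t-\ell$ on \emph{fresh}, and measure time $x$ from that moment. Until $e$ is placed, fresh nodes are eligible and have priority over older ones. Regular links cannot raise their degree above $\kappa$, so by $(*)$ they receive no default links. Let $X_k(x)$ count the links of color $\kappa$ and level $k$, and $Y_k(x)$ those among them that go to fresh nodes. Let $X_{m-1}=Y_{m-1}$ count the fresh nodes in the pool. The number of fresh nodes of degree $k$ is $Y_{k-1}-Y_k$.

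Fix a small $\delta>0$. By Hoeffding's inequality, on $\Omega$ we have $|X_k(x)-\alpha_kx|\le\delta\ell$ for all $k<\kappa$ until $e$ is placed, except with probability $C_\kappa e^{-c_\kappa\ell}$. Let $x'$ be the last moment up to $x$ at which no fresh node has degree $k$. Then
\[
Y_k(x)=Y_{k-1}(x')+X_k(x)-X_k(x').
\]
By Eq.~(\ref{flow}) and induction on $k$, this gives $Y_k(x)\ge\alpha_kx-[2(k-m)+3]\delta\ell$. Also $Y_k\le X_k$. When $e$ is placed, there are thus at least $(\alpha_{k-1}-\alpha_k-2\kappa\delta)\ell>0$ fresh nodes of each degree $m\le k<\kappa$. This proves Eq.~(\ref{length}). As $\kappa$ and $\eps$ are arbitrary, it also follows that there are whp $o(N)$ default links.

Consider now the open regular links only. They join nodes of equal color. For a node $v>3\eps N$, cut the time axis at $v+j\ell+1/2$, $j=\pm1,\dots,\pm M$. By Eq.~(\ref{length}), the expected number of regular links of color $\kappa$ across a cut is, on $\Omega$, at most a constant $C'$. The probability that one of them crosses two cuts tends to zero as $\ell\to\infty$, uniformly in large $N$. By Markov's inequality, with probability at least $1-4C'/B$, at least half of the cuts on each side are crossed by at most $B$ links. If no link crosses two cuts, each of these cuts independently has no open link with probability at least $p^B$. The probability that $v$ has color $\kappa$ and that its cluster extends beyond the outermost cuts is therefore at most
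\[
4C'/B+2(1-p^B)^{M/2}+o(1),
\]
where first $N$ and then $\ell$ tends to infinity. This is arbitrarily small if we choose $B$ large and then $M$ large.

Finitely many colors account for all but an arbitrarily small fraction of the nodes. So for every $\delta>0$ there is an $S$ such that on average at most $\delta N$ nodes lie in regular clusters of size above $S$. Among the remaining clusters, those touched by one of the $o(N)$ default links contain only $o(N)$ nodes. The largest open cluster thus has whp $o(N)$ nodes, which proves Theorem~3.

\section{Clustering and the percolation threshold}

We return to the model of \cite{Pietsch}, with the sequential updating used above. Here $m=2$, and every node has a job parameter and a hobby parameter in $[0,1]$. The first link goes to the node of degree $K_e$ with the closest job parameter, and the second link uses the hobby parameter in the same way. Double bonds are avoided whenever possible. By Sec.~\ref{sec:lists} and Theorem~1, $p_c=1$ for every joint distribution of the parameters. The additional small-world links suggested in \cite{Pietsch} are not needed.

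In the maximally correlated case both parameters of node $t$ equal one number $x_t$, and the $x_t$ are independent and uniform. That clustering then persists in large networks was argued qualitatively in \cite{Pietsch}. We prove it.

\stmt{Proposition}{In the maximally correlated case, the average clustering coefficient is whp at least a positive constant.}

Divide $[0,1]$ into $N$ equal cells. Whp at least $c_1N$ cells, for a constant $c_1>0$, contain exactly three nodes $v_1<v_2<v_3$, all late and all in the middle third of the cell. These three nodes are closer to each other than to any other node. We condition on the coordinates and use two facts. At most $4N/D$ nodes ever exceed degree $D$. As long as the bounds of Lemma~1(a) hold, a late link draws any prescribed level between $2$ and $D$ with conditional probability at least some $c(D)>0$.

In at least half of these cells, $v_1$ has degree at most $8/c_1$ when $v_2$ arrives. If the first link of $v_2$ draws the degree of $v_1$, it goes to $v_1$. By Azuma's inequality this happens whp in at least $c_2N$ cells, with $c_2>0$. In at least half of those, $v_1$ and $v_2$ have degree at most $8/c_2$ when $v_3$ arrives. If the links of $v_3$ draw these two degrees, they go to $v_1$ and $v_2$. Hence there are whp $c_3N$ disjoint triangles, with $c_3>0$. At least half of them contain only nodes of final degree at most $8/c_3$. Each such node has a clustering coefficient of at least $(c_3/8)^2$. q.e.d.

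\section{Conclusion}

The threshold $p_c=1$, known for the BA-model from \cite{BR,Pietsch}, holds for every blind choice among nodes of equal degree. This includes geometric choices that keep the clustering coefficient positive, in contrast to the spatial model of \cite{JM,GM} at the same degree exponent. The size of the giant cluster does depend on the rule. It is $\exp[-\Theta(1/q)]$ for the uniform choice \cite{Riordan,ABS}, while the worst case over all blind rules is $\exp[-\Theta(1/q^2)]$. Some restriction on the rule is necessary, since the same history of degree counts is compatible with $p_c=0$ for every $m\ge2$. We have not determined the exact order of the giant cluster in the maximally clustered model, nor the conditions under which the giant cluster is unique.

\end{document}
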